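# Meson Inertia Delays Anomalous Dynamical Quantum Phase Transitions: An Exact Onset Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anomalous dynamical quantum phase transitions (DQPTs) are singularities of the return rate that are not tied to a sign change of the order parameter. Simulations near criticality have related their onset time to the meson mass through fitted power laws. Here, we prove an onset law, including its exponent and prefactor, for the tilted Ising chain and the spin-$1/2$ $\mathrm U(1)$ quantum link model at strong confinement. Starting from a product state with a small meson density $\rho$, both models undergo their first DQPT at $t_{\rm onset}\simeq(3\sqrt3/8)\,m_*\rho^{-1}\ln(1/\rho)$, where $m_*$ is the kinetic mass of the meson. The onset time therefore *grows* with the meson gap, quadratically in one model and cubically in the other. For a quench from the zero-field Ising ground state at small transverse field, we prove a quadratic lower bound and show that the limiting return rate becomes singular on the same time scale.

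***Introduction.—*** After a quench, the amplitude $G_L(t)=\langle\psi|e^{-i\hat Ht}|\psi\rangle$ on a ring of $L$ unit cells defines the return rate
$$
r(t)=-\limsup_{L\to\infty}L^{-1}\ln|G_L(t)|^2 .
$$
A dynamical quantum phase transition (DQPT) is a time at which $r$ is not real-analytic [1], typically because two eigenvalues of a transfer matrix cross in modulus [2]. We call the first such time $t_{\rm onset}$.

Anomalous DQPTs were found in long-range Ising chains, where they were conjectured to survive arbitrarily weak quenches by moving to late times [3]. They were later connected to confinement [4], and a framework based on resonant manifolds has recently been proposed [5]. Analytical treatments of DQPTs include approximate matrix product states for short times [6] and Bethe-ansatz solutions of the integrable XXZ chain [7].

The closest work is that of Osborne, Knaute, McCulloch, and Halimeh [8]. Their simulations of the tilted Ising chain and the quantum link model (QLM) near criticality show $t_{\rm onset}$ decreasing approximately as a power of the meson gap $\Delta$. The fitted exponent drifts with $\Delta$. Further from criticality, the early DQPT can disappear as the confining field grows. To our knowledge, no law relating $t_{\rm onset}$ to $\Delta$ has been derived in either model.

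In this Letter, we prove such a law at strong confinement. It concerns the full nonintegrable Hamiltonians, with the thermodynamic limit taken first. All proofs are given in the Supplemental Material.

***Tilted Ising model.—*** We begin with
$$
\hat H_{\rm TIM}=-\sum_j\big(J\hat\sigma^z_j\hat\sigma^z_{j+1}+h\hat\sigma^x_j+g\hat\sigma^z_j\big),\tag{1}
$$
at fixed $J,h>0$ and large $g$. A meson is then a single flipped spin. To leading order its gap is $\Delta=2g$ and its hopping amplitude is
$$
w=Jh^2/g^2 .\tag{2}
$$
Its kinetic mass, the inverse curvature of its band, is $m_*=1/(2w)$.

The initial state is the negatively polarized vacuum after a small global rotation,
$$
|\psi_\rho\rangle=\bigotimes_j\frac{|\!\downarrow\rangle+\sqrt\rho\,|\!\uparrow\rangle}{\sqrt{1+\rho}} .\tag{3}
$$
Energy conservation keeps the magnetization within $2(J+h)/g$ of its initial value. It never changes sign, so every DQPT in this quench is anomalous.

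Define
$$
\tau(p)=\frac{\ln[\tan(p/2)/\rho]}{4\rho\sin p\,\cos(p/2)},\qquad
\tau_*=\min_{1/4\le p\le\pi-1/4}\tau(p).\tag{4}
$$
The function $4\sin p\cos(p/2)$ takes its maximum $\Gamma=16/(3\sqrt3)$ at $p=\arccos(1/3)$, where $\tan(p/2)=1/\sqrt2$. Hence, as $\rho\to0$,
$$
\tau_*=\frac{3\sqrt3}{16\rho}\Big[\ln\frac1{\sqrt2\rho}+o(1)\Big].\tag{5}
$$

**Theorem 1.** *There is an absolute constant $\rho_0>0$ with the following property. For every $0<\rho<\rho_0$ and all sufficiently large $g$, the quench from (3) has a DQPT, and*
$$
\Big|\frac{w\,t_{\rm onset}}{\tau_*}-1\Big|\le\rho^{1/3}.\tag{6}
$$

In terms of the meson gap,
$$
t_{\rm onset}\simeq\frac{3\sqrt3}{64}\,\frac{\Delta^2}{Jh^2}\,\frac1\rho\ln\frac1{\sqrt2\rho}.\tag{7}
$$
Anomalous DQPTs thus occur at arbitrarily small excitation density. This is a short-range counterpart of the behavior conjectured in Ref. [3].

The proof rests on a limit that can be solved. Write $\hat n_j=(1+\hat\sigma^z_j)/2$. Let $\hat N=\sum_j\hat n_j$ count flipped spins, and let $\hat Q=\sum_j(1-\hat n_j)\hat n_{j+1}$ count strings of them. At fixed $\tau=wt$, the transfer-matrix spectrum converges to that of
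$$
F_L=\langle\psi|e^{i\varphi_1\hat N+i\varphi_2\hat Q}e^{i\tau\hat A}|\psi\rangle,\qquad
\hat A=\sum_j\frac{1+\hat\sigma^z_{j-1}\hat\sigma^z_{j+2}}2\big(\hat\sigma^+_j\hat\sigma^-_{j+1}+{\rm H.c.}\big).\tag{8}
$$
The phases $\varphi_{1,2}$ wind rapidly compared with $\tau$. The operator $\hat A$ is the folded XXZ Hamiltonian [9,10], and constrained dynamics of this kind is known to arise from strong confinement [11].

Set $z=\rho e^{i(\varphi_1+\varphi_2+2\tau)}$. The eigenvalue $\epsilon_0$ that dominates at first gives smooth oscillations, $r\simeq2(\rho-\operatorname{Re}z)$. We find that its only competitors are labeled by a single momentum $p$ and obey
$$
\ln\Big|\frac{\epsilon_p}{\epsilon_0}\Big|\simeq-\operatorname{Re}\big[z(1+e^{-ip})\big]-\frac{\ln[\tan(p/2)/\rho]}{2\tau\sin p}.\tag{9}
$$
The first term is at most $2\rho\cos(p/2)$, so a crossing first becomes possible at $\tau_*$.

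Equation (9) has a simple interpretation, which the proof does not use. A meson worldline of velocity $2w\sin p$ zigzags between times $0$ and $t$ along the whole chain. Each leg costs a factor of order $\rho$, which gives the second term. Each meson at rest that it crosses acquires the scattering phase $-e^{-ip}$, which gives the first term. The legs lengthen with time, until the phase gain outweighs the cost.

Reference [8] starts from the $g=0$ ground state $|\psi^-\rangle$ with negative magnetization. For this state we prove a weaker result. Let $r_\infty(\tau,\varphi_1,\varphi_2)$ be the return rate of (8).

**Theorem 2.** *For every $\tau_1>0$ there is $h_0>0$ such that the following holds for the quench from $|\psi^-\rangle$ with $0<h<h_0$.*

1. *For all sufficiently large $g$, $t_{\rm onset}\ge\tau_1g^2/(Jh^2)$.*
2. *For some finite $\tau_2(h)$, the function $r_\infty$ is not real-analytic on the region $0\le\tau\le\tau_2$.*

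At small $h$, a decreasing power law therefore cannot hold at large gaps, even for the protocol of Ref. [8].

***Quantum link model.—*** We next consider
$$
\hat H_{\rm QLM}=-\frac\kappa2\sum_j\big(\hat\phi_j^\dagger\hat S^+_{j,j+1}\hat\phi_{j+1}+{\rm H.c.}\big)+m\sum_j(-1)^j\hat\phi_j^\dagger\hat\phi_j-\chi\sum_j\hat S^z_{j,j+1},\tag{10}
$$
at fixed $\kappa,m>0$ and large $\chi$. Physical states obey Gauss's law,
$$
\hat S^z_{j,j+1}-\hat S^z_{j-1,j}=\hat\phi^\dagger_j\hat\phi_j+[(-1)^j-1]/2 .
$$
A unit cell contains two links. We prepare the links with even $j$ in the state (3) and the others in $|\!\downarrow\rangle$, with the matter fixed by Gauss's law. This is the bare negative-flux vacuum with a coherent admixture of electron–positron pairs.

A meson now moves only at fourth order in $\kappa$. To leading order,
$$
\Delta=\chi,\qquad w=\kappa^4/(32\chi^3).\tag{11}
$$

**Theorem 3.** *For every $0<\rho<\rho_0$ and all sufficiently large $\chi$, this quench has a DQPT, and (6) holds with the same $\tau_*$ and with $w$ given by (11).*

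Energy conservation again prevents the order parameter, here the flux, from changing sign. The onset law reads
$$
t_{\rm onset}\simeq6\sqrt3\,\frac{\Delta^3}{\kappa^4}\,\frac1\rho\ln\frac1{\sqrt2\rho}.\tag{12}
$$
The exponents of $\Delta$ in (7) and (12) differ. Both equations, however, say that $t_{\rm onset}\simeq2\tau_*m_*$.

***Discussion and outlook.—*** We have proved that anomalous DQPTs occur in two confining models and have located the first one, with a relative error that vanishes as a power of the meson density. At strong confinement the exponent of the meson gap depends on the model. What the two models share is the dependence on the kinetic mass and the density. The eigenvalue that takes over differs in phase from $\epsilon_0$ by approximately $\pm\arccos(1/3)$, which could be checked in a matrix product state calculation.

Our results have three limitations. They do not determine the near-critical exponents fitted in Ref. [8]. The thresholds in $\rho$, $h$, $g$, and $\chi$ are not explicit. For $|\psi^-\rangle$, we have not shown that the singularity of $r_\infty$ remains sharp at finite $g$.

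The zigzag picture suggests a wider law. For dilute mesons with velocity $v(p)$ and scattering phase $S(p)$ off a meson at rest, we conjecture
$$
t_{\rm onset}\simeq\frac{\ln(1/\rho)}{\rho\max_p|v(p)|\,|1-S(p)|}.
$$
Theorems 1 and 3 establish the case $S(p)=-e^{-ip}$.

---

# Supplemental Material

We first construct a transfer matrix and take its limit at strong confinement. We then compute the limiting spectrum and prove Theorems 1 and 3, followed by Theorem 2.

## A transfer matrix for the exact dynamics

The construction is in the spirit of the transfer operators of Araki and Ruelle [12]. A site is one unit cell, of dimension 2 or 4, and $|0\rangle$ is the state with all spins down.

Fix a sufficiently small absolute constant $\nu>0$. A *layer* is either of the following translation-invariant operators:

- a tensor power of a one-site operator of norm at most 1;
- the unitary generated in unit time by $\sum_I\hat\Phi_I(s)$, where the Hermitian term $\hat\Phi_I$ acts on the interval $I$ and $\|\hat\Phi_I(s)\|\le\nu^{|I|-1}$.

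A finite-range evolution over a bounded time is a product of a bounded number of layers.

**Lemma 1.** *For layers $\hat U_1,\dots,\hat U_n$ there is an $L$-independent operator $T$ whose spectrum in $|\epsilon|>1/10$ consists of finitely many eigenvalues $\epsilon_i$, counted with multiplicity, such that*
$$
\langle0|\hat U_1\cdots\hat U_n|0\rangle=\sum_i\epsilon_i^L+O(10^{-L}).\tag{S1}
$$
*At fixed $n$, if the layers converge on every finite open interval, then $T$ converges in norm. Moreover, $T$ is analytic in the duration of a finite-range layer and in the entries of a one-site layer.*

*Proof.* Multiply each $\hat\Phi_I$ by $\prod_bs_b$, where $b$ runs over the bonds inside $I$. For each bond, write the value at $s_b=1$ as the value at $s_b=0$ plus the difference. This expands a layer as a sum, over partitions into intervals, of products of operators $\hat K_I$. In $\hat K_I$ the difference is taken on every bond of $I$.

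For $|s_b|=R=1/(2\nu)$, the evolution on $I$ has norm at most $e^{|I|-1}$. Cauchy's formula therefore gives
$$
\|\hat K_I\|\le[e/(R-1)]^{|I|-1}\le(6\nu)^{|I|-1}.
$$
On the ring there is one further term, with differences on all bonds. Its norm is at most $(6\nu)^L$, so we may drop it.

Expand $\hat K_I=\sum_\gamma c_\gamma\gamma$ in Pauli words. The alphabet has at most 16 letters, and $|c_\gamma|\le\|\hat K_I\|$. Put $\lambda=1000$ and take $\nu$ so small that $\sum_\gamma|c_\gamma|(3\lambda)^{|\gamma|}$ converges.

The bond state of a layer is the word $v$ that remains to be placed. From the empty word, choose $\gamma$, place its first letter, and keep the rest, with weight $c_\gamma\lambda^{|\gamma|-1}$. From a nonempty word, place and remove its first letter, with weight $1/\lambda$.

For $s=(v_1,\dots,v_n)$, let $T_{ss'}$ be the weighted sum of the one-site vacuum expectation values of the $n$ letters placed. Every state has finitely many predecessors, so $T$ acts on the space $c_0$ of sequences tending to zero. Up to the dropped terms, the left side of (S1) equals $\sum_s(T^L)_{ss}$. Here $(T^L)_{ss}=0$ if some $|v_i|\ge L$.

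We claim that, uniformly in $k$,
$$
\sum_{s'}|(T^k)_{ss'}|\le C\lambda^{-\sum_i\min(|v_i|,k)}.\tag{S2}
$$
Over $k$ sites, layer $i$ first places the letters of $v_i$, which gives the stated power of $\lambda$. It may end by starting a word that it does not finish, and the total weight of these choices is bounded. The finished words in between sum to the layer restricted to an open interval, whose norm is at most 1. This proves (S2).

Apart from finitely many rows, $T^k$ thus has norm $O(\lambda^{-k})$. Its essential spectral radius is therefore at most $1/\lambda$. Choose $\theta\in(1/20,1/10)$ with no spectrum on $|\epsilon|=\theta$, and let $P$ be the finite-rank spectral projection for $|\epsilon|>\theta$.

Put $k=\max_i|v_i|$ and write $T^L=T^kT^{L-k}$. For $k\le L$, (S2) bounds $|(T^L(1-P))_{ss}|$ by $C\theta^L(\lambda\theta)^{-\sum_i|v_i|}$. For $k>L$ the same bound holds for $|(T^LP)_{ss}|$, because $T$ is invertible on the range of $P$. Since $\lambda\theta>16$, these bounds are summable over $s$. Hence $\sum_s(T^L)_{ss}=\operatorname{tr}(T^LP)+O(\theta^L)$, which gives (S1).

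Norm convergence follows by dominated convergence of the $c_\gamma$. Analyticity follows in the same way, since complex durations cost at most an extra factor $e^{|I|}$ in the bound on $\hat K_I$. ∎

By (S1), the amplitudes determine the $\epsilon_i$ and their multiplicities, whichever layers are used. If there is at least one $\epsilon_i$, then $r=-2\ln\max_i|\epsilon_i|$. We also use that isolated eigenvalues of finite multiplicity vary continuously under norm perturbations, and that simple ones are analytic in analytic families [13].

## The limit of strong confinement

Let the initial state be obtained from $|0\rangle$ by a fixed layer. For the QLM, take the state of Theorem 3. Below, $\gg$ means that the ratio diverges.

**Lemma 2.** *There are frequencies $|\omega_1|\gg|\omega_2|\gg w$ with the following property. Let $g\to\infty$ or $\chi\to\infty$, with $wt\to\tau$ and $e^{i\omega_at}\to e^{i\varphi_a}$. After removal of a common phase, the eigenvalues of $G_L(t)$ in $|\epsilon|>1/10$ converge to those of $F_L$. For the QLM they converge to the complex conjugates.*

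*Proof.* We will find a product $\hat W$ of layers tending to the identity such that
$$
\hat W\hat H\hat W^\dagger=\hat D+w\hat V+\hat R .\tag{S3}
$$
Up to a constant, $\hat D$ is a combination of diagonal, finite-range, integer-valued charges. Each of its coefficients is much larger than the next, and the last is much larger than $w$. The operator $\hat V$ has finite range and convergent coefficients, and the local terms of $\hat R$ are $o(w)$.

In both cases $\hat W$ is built from a finite-order Schrieffer–Wolff transformation [14], whose generator has finite range and local strength $o(1)$. The $k$th term of its commutator series has range $O(k)$ and carries the $k$th power of that strength, times $C^k$. Hence the terms of $\hat R/w$ are $o(1)\nu^{|I|-1}$, uniformly in $I$.

*Ising chain.* Rotate the spins by $\alpha=\arctan(h/g)$, so that the field points along $z$. Up to a constant, the Hamiltonian becomes
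$$
-2\sqrt{g^2+h^2}\,\hat N+4J\cos^2\!\alpha\;\hat Q-J\sin^2\!\alpha\sum_j\hat\sigma^x_j\hat\sigma^x_{j+1},
$$
plus single-spin flips of strength $O(g^{-1})$. A range-three generator of strength $O(g^{-2})$ removes these flips and leaves a remainder $O(g^{-3})$. This is (S3) with $\hat V=-\sum_j\hat\sigma^x_j\hat\sigma^x_{j+1}$. The part of $\hat V$ that conserves $\hat N$ and $\hat Q$ is $-\hat A$.

*QLM.* Eliminate the matter using Gauss's law [15], and put $\hat n_j=\hat S^z_{j,j+1}+1/2$. Up to a constant,
$$
\hat H=e_0\hat N_0+e_1\hat N_1-\Omega\sum_j\hat P_j\hat\sigma^x_j,\qquad
e_0=2m-\chi,\quad e_1=-2m-\chi,\quad\Omega=\kappa/2 .
$$
Here $\hat N_0$ and $\hat N_1$ sum $\hat n_j$ over even and odd links. The constraint is $\hat P_j=(1-\hat n_{j-1})(1-\hat n_{j+1})$ for even $j$, and $\hat P_j=\hat n_{j-1}\hat n_{j+1}$ for odd $j$.

Remove all terms that change $\hat N_0+\hat N_1$, through order $\Omega^4$. The denominators are of order $\chi$, so the remainder is $O(\chi^{-4})$. Odd orders leave no conserving terms.

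Flips on nonadjacent links commute, and the constraints forbid raising one link and lowering its neighbor in succession. The second order is therefore diagonal. It equals $\Omega^2(\hat Y_0/e_0+\hat Y_1/e_1)$, where $\hat Y_0$ and $\hat Y_1$ sum $\hat P_j(2\hat n_j-1)$ over even and odd links.

This gives (S3), with the fourth order as $w\hat V$. The charges are $\hat N_0+\hat N_1$, $\hat N_0-\hat N_1$, $\hat Y_0+\hat Y_1$, and $\hat Y_0$. Their coefficients have orders $\chi$, $1$, $\chi^{-1}$, and $\chi^{-2}$.

The initial state lies in the sector $\hat N_1=0$. There $\hat N_0=\hat N$, $\hat Y_0=2\hat N-L$, and $\hat Y_1=\hat Q-\hat N$, with $\hat N$ and $\hat Q$ defined on the even links.

A connected four-flip process within this sector flips each odd link an even number of times. It therefore involves at most one odd link and its two neighbors. The diagonal terms are thus combinations of $1$, $\hat N$, and $\hat Q$, which we absorb into the phases.

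Hopping processes that avoid the odd link are disconnected and cancel. The only other one is $100\to101\to111\to101\to001$, with amplitude
$$
-\frac{\Omega^4}{e_0^2(e_0+e_1)}=\frac{\kappa^4}{32\chi^3}\,[1+o(1)] .
$$
The charge-conserving hopping is therefore $+\hat A$. Since the initial state is real, this change of sign amounts to complex conjugation, with the signs of $\omega_{1,2}$ reversed.

*Averaging.* The evolution under (S3) is
$$
e^{-i\hat Dt}\;\mathcal T\exp\Big[-i\int_0^{wt}e^{i\hat Ds/w}(\hat V+\hat R/w)e^{-i\hat Ds/w}\,ds\Big].
$$
Reduce the angles in the first factor modulo $2\pi$, and pass to a subsequence on which they converge. Conjugation by $\hat D$ enlarges supports by a bounded amount. Both factors are therefore products of a bounded number of layers.

Every local matrix element that changes a charge oscillates with diverging frequency in $s$. Apply the Riemann–Lebesgue lemma to the Dyson series on a finite interval. The layers converge to those generated by the charge-conserving part of $\hat V$, and Lemma 1 completes the proof. ∎

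Every triple $(\tau,\varphi_1,\varphi_2)$ is such a limit. Starting from $t=\tau/w$, shift $t$ by at most $2\pi/|\omega_2|$ to set $\varphi_2$, and then by at most $2\pi/|\omega_1|$ to set $\varphi_1$.

## The spectrum of the folded chain

Take $\psi=\psi_\rho$ with $\rho$ small and $0\le\tau\le1.1\tau_*$. Put
$$
x=\rho e^{i\varphi_1},\quad y=e^{i\varphi_2},\quad z=xye^{2i\tau},\quad\mathcal L=\ln(1/\rho),\quad\delta=\rho^{3/2}\mathcal L^{1/2}.
$$
Error terms in $\rho$ are uniform in $\tau$ and the phases. Let $Z_L=(1+\rho)^LF_L$ and
$$
\mathcal D(u)=\exp\Big(-\sum_LZ_Lu^L/L\Big).
$$
By (S1), the zeros of $\mathcal D$ in $|u|<3/2$ are the points $u=1/[(1+\rho)\epsilon_i]$ in that disk, with multiplicities. Changing finitely many terms of the series does not affect the zeros, so conventions for very small rings are immaterial.

**Reduction to the XX chain.** We use the known description of this dynamics by mobile dimers on a frozen background [10,16]. Since $N$ and $Q$ are conserved,
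$$
Z_L=\sum_{\mathbf n}x^Ny^Q\,\mathcal W(\mathbf n),\qquad
\mathcal W(\mathbf n)=\sum_k\frac{(i\tau)^k}{k!}\,\#\{\text{sequences of $k$ moves from }\mathbf n\}.
$$
In the domain-wall variables $n_j\oplus n_{j+1}$, the moves of $\hat A$ are $110\leftrightarrow011$.

Suppose this word has $\ell\ge1$ zeros, and write the length of the $i$th run of ones as $2b_i+s_i$ with $s_i\in\{0,1\}$. A move transfers one unit of $b$ across a zero and leaves every $s_i$ fixed. These are exactly the moves of hard-core particles on a ring with $\ell$ holes and $b_i$ particles between consecutive holes. Thus $\mathcal W=\mathcal W(\mathbf b)$ is the same function in the folded and XX chains.

Marking one zero replaces the factor $1/L$ by $1/\ell$ in a sum over the sequences $(b_i,s_i)$. Each unit of $b$ has weight $a=u^2xy$. Summing over $s_i$, and tracking the spin value between runs, gives $\operatorname{tr}\mathsf B^\ell$ with
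$$
\mathsf B=\begin{pmatrix}u&u^2x^2y\\u^2&ux\end{pmatrix}.
$$
The two Néel configurations have $\ell=0$ and contribute $-\ln(1-a)$. Hence
$$
-\ln\mathcal D=-\ln(1-a)+\sum_{\ell\ge1}\frac{\operatorname{tr}\mathsf B^\ell}{\ell}\sum_{\mathbf b}a^{\sum_ib_i}\,\mathcal W(\mathbf b).
$$

On an XX ring of $M$ sites with dispersion $E(k)=2-2\cos k$, let $|f_n\rangle$ be the sum of all $n$-particle configurations. Define
$$
X_M(\zeta)=\sum_n\zeta^n\langle f_n|e^{-i\tau\hat H_{XX}}|f_n\rangle,\qquad
\mathcal D_{XX}(\beta,\zeta)=\exp\Big(-\sum_MX_M\beta^M/M\Big).
$$
If $\beta\zeta=u^2z$, the same counting gives the preceding expression for $-\ln\mathcal D_{XX}$, with $\beta^\ell$ in place of $\operatorname{tr}\mathsf B^\ell$. The logarithm now comes from the completely filled rings. Therefore
$$
\mathcal D(u)=\frac{\mathcal D_{XX}(\beta_+,u^2z/\beta_+)\,\mathcal D_{XX}(\beta_-,u^2z/\beta_-)}{1-u^2xy},\tag{S4}
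$$
where $\beta_\pm$ are the eigenvalues of $\mathsf B$.

For $|u|\le3/2$ these are analytic, with $\beta_+=u[1+O(\rho^2)]$ and $\beta_-=O(\rho)$. Since $|X_M\beta^M|\le(|\beta|+|\beta\zeta|)^M$, the series for the second factor converges. Only the first factor can vanish.

**The XX amplitude.** In Jordan–Wigner fermions,
$$
\sum_n|f_n\rangle=\Big(1+\sum_j\hat c_j^\dagger\Big)\exp\Big(\sum_{i<j}\hat c_i^\dagger\hat c_j^\dagger\Big)|0\rangle .
$$
This is the lattice form of the pair structure of a condensate in the Tonks–Girardeau gas [17].

The even sector has antiperiodic momenta and pair amplitude $\sum_{d=1}^{M-1}e^{ikd}=i\cot(k/2)$. In the odd sector we may replace the pair function $1$ by $1-2(j-i)/M$, because the added operator contains the factor $\sum_j\hat c^\dagger_j$. This gives the same amplitude at the nonzero periodic momenta. Hence
$$
X_M^{\rm even}=\prod_{\substack{e^{ikM}=-1\\0<k<\pi}}\frac{\mathcal N(E)}E,\qquad
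X_M^{\rm odd}=M\zeta\prod_{\substack{e^{ikM}=1\\0<k<\pi}}\frac{\mathcal N(E)}E,
$$
where
$$
\mathcal N(E)=E+\zeta^2(4-E)e^{-2i\tau E}.\tag{S5}
$$

Write $q=e^{ik}$, so that $E=2-q-1/q$, and let $|\zeta|<2\rho$. By Rouché's theorem, $\mathcal N$ has exactly one zero in $|E|\le1/(1+\tau)$, namely $E_0=-4\zeta^2[1+O(\rho\mathcal L)]$. Choose the corresponding $q_0$ analytic in $\zeta$, with $\ln q_0\sim-2\zeta$ as $\zeta\to0$. Set
$$
\Theta(q)=\frac{\mathcal N(E)}{q_0(E-E_0)}=\frac{\mathcal N(E)}{(1-q_0q)(1-q_0/q)} .
$$
The function $q_0\Theta$ is a difference quotient of (S5). On $|q|=1$ this gives
$$
q_0\Theta=1+O\big(\rho^2\min\{1+\tau,1/E\}\big).
$$
The error is uniformly small, and its average over the circle is $O(\rho^2\sqrt{1+\tau})=O(\delta)$. Let $\ln\Lambda$ be half the average of $\ln\Theta$ over the circle. Then
$$
\ln\Lambda=\zeta+O(\delta),\qquad\ln(\Lambda q_0)=-\zeta+O(\delta).\tag{S6}
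$$

Now use $\prod_{q^M=\mp1}(1-q_0q)=1\pm q_0^M$ and $\Theta(1)=4\zeta^2/(1-q_0)^2$. Squaring the two products above gives
$$
X_M^{\rm even/odd}=\frac{1\pm q_0^M}2\exp\Big(\frac12\sum_{q^M=\mp1}\ln\Theta(q)\Big),
$$
where the overall signs are fixed by analyticity and the limit $\zeta\to0$.

Choose $\vartheta\in(1/20,1/10)$ with no zero of $\Theta$ on $|q|=\vartheta$. Let $q_1,q_2,\dots$ be its finitely many zeros in $\vartheta<|q|<1$, which we call *fast roots*. The function $\Theta$ is invariant under $q\to1/q$ and has winding number zero on the unit circle. Thus
$$
\Theta=e^{\gamma(q)}\prod_{j\ge1}(1-q_jq)(1-q_j/q),
$$
with $\gamma$ analytic on $\vartheta\le|q|\le1/\vartheta$. The sum of $\gamma$ over $q^M=\mp1$ is $2M\ln\Lambda+O(M\vartheta^M)$. Adding the two parity sectors gives
$$
X_M=\sum_{\substack{S\subset\{0,1,2,\dots\}\\|S|\text{ even}}}\Big(\Lambda\prod_{j\in S}q_j\Big)^M+O(9^{-M}).
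$$

For each $\zeta$, the function $\mathcal D_{XX}$ therefore continues to $|\beta|<2$. It is jointly analytic by Hartogs' lemma. By (S4), the zeros of $\mathcal D$ in $|u|<3/2$ are exactly the solutions of
$$
\beta_+(u)\,\Lambda(\zeta)\prod_{j\in S}q_j(\zeta)=1,\qquad
\zeta=\frac{u^2z}{\beta_+(u)}=uz\,[1+O(\rho^2)],\tag{S7}
$$
with $|S|$ even.

## The first level crossing

We now prove Theorems 1 and 3. Put $\eta=\rho^{1/3}/2$, so that $\eta\rho\gg\delta$.

**The competing eigenvalues.** For $S=\emptyset$, Rouché's theorem gives one simple solution of (S7), namely $u_0=e^{-z+O(\delta)}$. Let $\epsilon_0$ be the corresponding eigenvalue.

Call a solution with $S\ne\emptyset$ a *competitor* if $|u|\le|u_0|e^{\rho/10}$. Since $|S|$ is even, $S$ then contains a fast root. Write the fast roots in $S$ as $q_j=e^{ik_j}$, with $k_j=p_j+i\mu_j$ and $\mu_j>0$. Taking moduli in (S7) and using (S6) gives
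$$
|u|=1+O(\rho),\qquad\sum_j\mu_j\le2.11\rho .
$$

The modulus of the equation $\mathcal N(E)=0$ reads
$$
2\tau\sin p\,\sinh\mu=\ln\frac{|\tan(k/2)|}{|\zeta|}.\tag{S8}
$$
A fast root has $|E|>1/(1+\tau)$, and $\tan^2(k/2)=E/(4-E)$. The right side of (S8) is therefore at least $[1/2-o(1)]\mathcal L$.

Since $\tau\le[1.1+o(1)]\mathcal L/(\Gamma\rho)$ and $\Gamma>3.079$, we obtain $\mu\sin p\ge0.69\rho$. Hence $\sin p>0.3$, and $p$ lies in the interval in (4). On that interval (S8) becomes
$$
\mu=2\rho\cos(p/2)\,\frac{\tau(p)}\tau\,[1+O(\rho)]\ \ge\ 1.39\rho .\tag{S9}
$$
Two such roots would exceed $2.11\rho$. A competitor therefore has $S=\{0,j\}$, with a single fast root.

Equation (S7) now gives $u=e^{-ip}+O(\rho)$ and
$$
\ln\Big|\frac{u_0}u\Big|=-\operatorname{Re}\big[z(1+e^{-ip})\big]-\mu+O(\delta)
\le2\rho\cos(p/2)\Big[1-\frac{\tau(p)}\tau\Big]+O(\delta).\tag{S10}
$$
This is the precise form of (9). It has two consequences, valid for all phases.

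**(a)** For $\tau\le1.1\tau_*$, the eigenvalue $\epsilon_0$ is simple. It lies within $O(\delta)$ of $e^z/(1+\rho)$ and is the only eigenvalue within $\rho/20$ of that point. Indeed, competitors differ from it by a phase bounded away from zero, and all other eigenvalues are smaller in modulus by at least a factor $e^{\rho/10}$.

**(b)** For $\tau\le(1-\eta)\tau_*$, the right side of (S10) is negative, so $\epsilon_0$ is strictly dominant.

**An eigenvalue that overtakes.** Set $\tau=(1+\eta)\tau_*$. Let $p_*$ minimize (4), put $E_*=2-2\cos p_*$, and choose the phases so that $z=-\rho e^{ip_*/2}$. As $\rho\to0$, we have $p_*\to\arccos(1/3)$ and $E_*\to4/3$.

Let $l$ be an integer nearest to $\tau E_*/\pi$. For $|u-e^{-ip_*}|\le1/10$, consider the map
$$
E\mapsto\frac{\pi l}\tau+\frac1{2i\tau}\ln\frac{-\zeta(u)^2(4-E)}E ,
$$
with a fixed analytic branch of the logarithm whose imaginary part is $O(1)$. This is a contraction of the disk $|E-E_*|\le1/10$.

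Its fixed point is a zero of $\mathcal N$, analytic in $u$, with $E=E_*+O(\rho)$ and $\operatorname{Im}E>0$. It defines a fast root $q(u)=e^{ip_*}+O(\rho)$. For the set $S$ consisting of this root and $q_0$, equation (S7) reads $ue^{ip_*}=1+O(\rho)$. It has a solution by Rouché's theorem.

The equalities in (S9) and (S10) apply to this solution, with $p=p_*+O(\rho)$. They give
$$
\ln|u_0/u|=2\rho\cos(p_*/2)\,\frac\eta{1+\eta}+O(\delta)>0 .
$$

**(c)** At $\tau=(1+\eta)\tau_*$ and for suitable phases, some eigenvalue is therefore strictly larger in modulus than $\epsilon_0$.

**Return to finite confinement.** Fix $\rho$ and take $g$ or $\chi$ large. The parameters $(\tau,\varphi_1,\varphi_2)$ range over a compact set. Hence (a) and (b) hold for the full model throughout the corresponding time intervals. Otherwise a convergent sequence of counterexamples would contradict Lemma 2.

By (a) and Lemma 1, $\epsilon_0(t)$ is nonzero and analytic for $0\le wt\le1.1\tau_*$. By (b), $r(t)=-2\ln|\epsilon_0(t)|$ for $wt\le(1-\eta)\tau_*$, so no DQPT occurs there.

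By (c) and the remark after Lemma 2, there is a time $t'$ with $wt'<(1+2\eta)\tau_*$ at which $r(t')<-2\ln|\epsilon_0(t')|$. If $r$ were analytic on $[0,t']$, the identity theorem would force equality. Therefore
$$
(1-\eta)\tau_*\le wt_{\rm onset}\le(1+2\eta)\tau_* ,
$$
which proves (6) for both models. ∎

## The quench from the zero-field ground state

We prove Theorem 2, using two standard consequences of the free-fermion solution at $g=0$ [18].

First, the Bogoliubov angle has the Fourier series $\sum_{n\ge1}(h/J)^n\sin(nk)/n$, up to sign. Thus $|\psi^-\rangle$ is obtained from $|0\rangle$ by a unitary whose generator has terms of norm at most $(h/J)^n$ on $n+1$ consecutive sites. For $h/J\le\nu$ this unitary is a layer. Terms that wind around the ring are absorbed into the error in (S1).

Second, $|\psi^-\rangle$ is a Gaussian state of domain walls. Its pair function $f_d$ is real and decays exponentially, with $f_1=h/(4J)+O(h^3)\ne0$. Relative to $|0\rangle$, one flipped spin has amplitude $f_1$, and two adjacent ones have amplitude $f_2$. By Wick's theorem, two flips at distance $d\ge2$ have amplitude
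$$
f_1^2-f_d^2+f_{d-1}f_{d+1}.\tag{S11}
$$
Finite-size corrections are exponentially small.

*Part 1.* Replace $e^{i\varphi_1}$ in (8) by $\xi$, with $|\xi|\le1$. At $h=0$ we have $F_L=1$. By Lemma 1 and compactness, for small $h$ there is a simple, strictly dominant eigenvalue near 1 for all $\tau\le\tau_1$, $|\xi|\le1$, and $\varphi_2$. By Lemma 2, the full model has such an eigenvalue for $wt\le\tau_1$ once $g$ is large. Hence $r$ is analytic there.

*Part 2.* Set $\varphi_2=0$ and
$$
U(\tau,\xi)=\limsup_{L\to\infty}L^{-1}\ln|F_L|\le0 .
$$
At $\xi=0$ the amplitude does not depend on $\tau$, so $U(\tau,0)=U_0$ is a finite constant. The dominant eigenvalue there is simple. For every $\tau$, the functions $L^{-1}\ln F_L$ therefore converge uniformly near $\xi=0$ to an analytic function $\sum_nc_n(\tau)\xi^n$, whose real part is $U$.

Suppose that $r_\infty$ is real-analytic for $0\le\tau\le\tau_2$. Then the average of $U$ over $|\xi|=1$ is analytic in $\tau$. For $\tau\le\tau_1$ this average equals $U_0$, because $U$ is harmonic in the disk. It therefore equals $U_0$ up to $\tau_2$.

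By subharmonicity of $\ln|F_L|$ and Fatou's lemma, $U$ is at most the Poisson integral of its boundary values. Near $\xi=0$ their difference is harmonic and nonnegative, and it vanishes at $\xi=0$. The two functions thus agree near the origin. Comparing Taylor coefficients and using $U\le0$ gives
$$
|c_2(\tau_2)|\le2|U_0| .\tag{S12}
$$

The coefficient $c_2$ involves at most two flipped spins. An adjacent pair cannot move and contributes a constant. For a separated pair at zero total momentum, the distance $d\ge2$ hops with amplitude 2 on a half-line with a hard wall.

Subtract the disconnected one-flip contribution and take the sine transform in $d-1$. The constant term $f_1^2$ in (S11) then contributes $e^{4i\tau}f_1^4\,I(\tau)+O(1)$, where
$$
I(\tau)=\frac1{2\pi}\int_0^\pi\cot^2(k/2)\,\big(e^{-2i\tau E(k)}-1\big)\,dk .
$$
The real part of the integrand is nonpositive. The region $k\sim\tau^{-1/2}$ gives $|\operatorname{Re}I|\ge c\sqrt\tau$ for large $\tau$.

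Apart from the phase $e^{4i\tau}$, the evolution changes the constant function by a vector of squared norm $2|\operatorname{Re}I|$. The remaining part of (S11) is summable in $d$. By the Cauchy–Schwarz inequality, it contributes at most $C(1+|\operatorname{Re}I|^{1/2})$. Hence
$$
|c_2(\tau)|\ge f_1^4|\operatorname{Re}I|-C\big(1+|\operatorname{Re}I|^{1/2}\big)\longrightarrow\infty
$$
as $\tau\to\infty$. This contradicts (S12) for sufficiently large $\tau_2$. ∎
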